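\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}{\langle F_r\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Selection after blowup]{Selection after blowup at a non-Lipschitz singularity:\\ general attractors and white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how vanishing regularizations continue solutions of $\dot x=|x|^\alpha F(x/|x|)$ past the origin. For deterministic smoothing, we extend the selection theorem of Drivas and Mailybaev to arbitrary blowup and remove its auxiliary hypotheses. Our main result concerns additive white noise, in any dimension $d\ge2$ and for all $|\alpha|<1$. We assume that the angular flow is Axiom~A without cycles, and that the mean radial rate is nonzero on every attractor and positive on at least one. Then, whatever the form of the field near the origin, the limiting solutions leave the singularity immediately along the attractors with positive rate. Each of these carries a universal self-similar law. The zero-noise limit exists for all starting points in the noise-dominated region if and only if no such attractor is arithmetic, meaning that the logarithmic radial gains of its closed orbits lie in a lattice. Arithmetic attractors produce log-periodic oscillations about the universal law. Finally, we show that the absence of attractors with positive rate does not force the limit to be trivial.
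\end{abstract}

\maketitle

\section{Introduction}

A solution that reaches a point where the vector field is not Lipschitz may have many continuations. This happens at collisions of point particles and for tracers in rough velocity fields. The usual remedy is to regularize the equation and see which solutions survive when the regularization is removed. For instance, as $\kappa\to0$ the solution of
\[
dx=x^{1/3}dt+\sqrt{2\kappa}\,dW,\qquad x(0)=0,
\]
converges in law to $\pm(2t/3)^{3/2}$ with a random sign \cite{BB}. Randomness that persists in this way is called spontaneous stochasticity.

Drivas and Mailybaev \cite{DM} studied the multidimensional analogue $\dot x=|x|^\alpha F(x/|x|)$, smoothed in a ball of radius $\nu$. After a change of time, the direction $x/|x|$ follows an autonomous flow on the sphere. Their main theorem concerns blowup along a fixed point of this flow. If the regularization sends the solution into the basin of a defocusing attractor, and an integral condition holds, then every limit as $\nu\to0$ lies in the cone over that attractor. They identified the limits for fixed points and cycles, and conjectured that chaotic attractors lead to spontaneous stochasticity.

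The closest later work is by Drivas, Mailybaev and Raibekas \cite{DMR}. In their setting the solution leaves the ball at a random point, whose law is assumed to have a density supported in one basin, and then moves deterministically. They obtain a universal random limit when the radial velocity is positive everywhere on the attractor and an auxiliary time-changed flow converges to equilibrium. The last property is a hypothesis, which they verify for examples built from a constant radial component.

White noise is harder to treat. It acts at all times, chaos amplifies it, and one cannot prescribe where it sends the solution. For point singularities in dimension $d\ge2$, selection results are available for asymptotically radial repelling fields \cite{PP} and for a class of gradient fields \cite{DeM}. Neither class allows periodic or chaotic angular motion. For general H\"older fields the zero-noise limit can fail to exist \cite{GGS}.

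The aim of this paper is to determine the zero-noise limit when the angular flow is hyperbolic. Section~\ref{sec:eq} describes the solutions that leave the origin. Section~\ref{sec:det} strengthens the deterministic theorem of \cite{DM}. Section~\ref{sec:noise} states the main result, Theorem~\ref{thm:noise}. Compared with \cite{DMR}, escape and absolute continuity become conclusions, pointwise positivity is replaced by positivity of one average, and the convergence hypothesis is replaced by a necessary and sufficient condition on closed orbits. This proves the conjecture of \cite{DM}, with white noise, for hyperbolic angular flows and generic radial components. The proof occupies Sections~\ref{sec:escape} and~\ref{sec:stat}. Section~\ref{sec:blowup} treats solutions that start away from the origin and blow up. Section~\ref{sec:rec} shows that the natural converse, that solutions are trapped when no attractor is defocusing, is false.

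\section{Equations and solutions leaving the singularity}\label{sec:eq}

Let $d\ge2$, $\alpha<1$ and $\beta=1-\alpha$. We consider
\begin{equation}\label{ode}
\dot x=f(x),\qquad f(x)=r^\alpha F(y),\quad r=|x|,\quad y=x/r,
\end{equation}
and split $F=F_r\,y+F_s$ into radial and tangential parts. The function $F$ is $C^1$ in this section and the next, and $C^\infty$ afterwards. The letters $c,C$ denote positive constants that may change from line to line.

We identify $x\neq0$ with $w=(y,z)$, where $z=\ln r$, and put $|w-w'|=|y-y'|+|z-z'|$. Let $\phi^s$ be the flow of $F_s$ on $S^{d-1}$. In the renormalized time of \cite{DM}, given by $ds=r^{-\beta}dt$, the flow of \eqref{ode} is
\[
\Phi^s(y,z)=(\phi^sy,\ z+I_s(y)),\qquad I_s(y)=\int_0^sF_r(\phi^uy)\,du .
\]
The variable $\hat x=r^\beta y$ has bounded time derivative $\beta F_ry+F_s$. We metrize locally uniform convergence of continuous paths on $[0,\infty)$ by
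\[
\varrho(x,x')=\sum_{k\ge1}2^{-k}\min\Big(1,\ \sup_{[0,k]}|\hat x-\hat x'|\Big).
\]
The scaling $(S_Lx)(t)=e^{-L}x(e^{\beta L}t)$ maps solutions to solutions.

Let $\cD$ be the invariant set of directions with $\liminf_{|s|\to\infty}I_s(y)/s>0$. For $w=(y,z)\in\cD\times\R$, there is exactly one solution $x_w$ that vanishes at $t=0$, is nonzero for $t>0$, and passes through $w$. It is given by
\[
x_w(t(s))=\Phi^sw,\qquad t(s)=\int_{-\infty}^se^{\beta(z+I_u(y))}du .
\]
It depends only on the orbit of $w$, and $S_Lx_{(y,z)}=x_{(y,z-L)}$. The closure $\cK$ of the set of these solutions is compact, by the Arzel\`a--Ascoli theorem. Along each $x_w$ we have
\begin{equation}\label{g}
t=r^\beta g(y),\qquad g(y)=\int_{-\infty}^0e^{\beta I_s(y)}ds\ \ge c .
\end{equation}
For $a\in\cD$, let $x^a$ be the solution $x_w$ with direction $a$ at time $t=1$.

Let $\mu$ be an ergodic probability measure for $\phi$ with $\int F_r\,d\mu>0$, so that $\mu(\cD)=1$. We define
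\begin{equation}\label{Q}
Q=\text{the law of }x^a,\quad\text{where $a$ has distribution proportional to }d\mu/g .
\end{equation}
For $F_r>0$, the function $g$ and this weight appear in \cite{DMR}. By \eqref{g}, $d\ln t=ds/g$. Thus $S_L$ acts on the label $a$ as a time change of $\phi$, and $Q$ is invariant and ergodic under scaling. Invariance and Fubini's theorem show that a set of paths is $Q$-null exactly when its preimage under $w\mapsto x_w$ is null for $\mu\times dz$.

\begin{prop}\label{prop:comp}
Let $\bar w\in\cD\times\R$.

(a) Suppose that the tail of a continuous path $X$, parametrized by $ds=|X|^{-\beta}dt$, is a curve $w(s)$ with $|w(s)-\Phi^s\bar w|\to0$ as $s\to+\infty$. Then $\varrho(S_LX,S_Lx_{\bar w})\to0$ as $L\to+\infty$.

(b) If $w\in\cD\times\R$ and $|\Phi^sw-\Phi^s\bar w|\to0$ as $s\to-\infty$, then $\varrho(S_Lx_w,S_Lx_{\bar w})\to0$ as $L\to-\infty$.
\end{prop}

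\begin{proof}
Let $t(s)$ and $\bar t(s)$ be the physical times along the two curves. The ratio of their derivatives tends to one, so $t/\bar t\to1$. Since $\hat x_{\bar w}$ is Lipschitz and vanishes at zero,
\[
|\hat X(t)-\hat x_{\bar w}(t)|\le o(1)\,|\hat x_{\bar w}(\bar t)|+C|t-\bar t|=o(t).
\]
This gives (a). The same estimate as $t\to0$ gives (b).
\end{proof}

\section{Post-blowup dynamics without noise}\label{sec:det}

The $\nu$-regularization of \cite{DM} is
\begin{equation}\label{reg}
\dot x^\nu=f^\nu(x^\nu),\qquad f^\nu(x)=\nu^\alpha f^1(x/\nu),\qquad
f^1=\begin{cases}f,&r>1,\\ G,&r\le1.\end{cases}
\end{equation}
In this section $G$ is chosen so that $f^1$ is $C^1$. Throughout the paper, $L=\ln(1/\nu)$ whenever $\nu$ is present.

By an attractor of $\phi$ we mean an asymptotically stable compact invariant set $\cA$, and we write $\cB(\cA)$ for its basin. As in \cite{DM}, it is \emph{defocusing} if $\liminf_{s\to\infty}I_s(y)/s>0$ for every $y\in\cB(\cA)$. It is \emph{focusing} if the same holds for $-I_s$.

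Let $x^\nu(0)=x_0\ne0$, and suppose that the solution of \eqref{ode} from $x_0$ reaches the origin at a finite time $t_b$. Let $\Omega$ be the set of accumulation points, as $\nu\to0$, of the directions in which it first hits the sphere $r=\nu$.

\begin{thm}\label{thm:det}
Let $\cA$ be a defocusing attractor. Suppose that every solution of $\dot X=f^1(X)$ starting in $\Omega$ eventually stays outside the unit ball, with direction in $\cB(\cA)$.

(a) We have $\cA\subset\cD$. Every sequence $\nu_n\to0$ has a subsequence along which $x^\nu(t_b+\cdot)\to x^a$ for some $a\in\cA$. These limits satisfy $ct^{1/\beta}\le|x^a(t)|\le Ct^{1/\beta}$.

(b) Suppose that $y_0=x_0/|x_0|$ is a fixed point of $\phi$, and let $y_{esc}$ be the point of last exit from the unit ball of the solution $X$ starting at $y_0$. Then the limits are exactly the solutions $x^a$ with $a$ in the $\omega$-limit set of $y_{esc}$.
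\end{thm}

Part (a) contains Theorem~3(b) and Corollary~1(b) of \cite{DM}. There $\Omega$ is a single fixed point and an integral condition is imposed; the corollary also requires a smooth exit map. The following standard compactness argument makes the integral condition unnecessary.

\begin{prop}\label{prop:unif}
A defocusing attractor has an open forward-invariant neighborhood $U$, with closure in its basin, such that $I_s(y)\ge cs-C$ for all $y\in U$ and $s\ge0$.
\end{prop}

\begin{proof}
Every $y\in\cA$ has $I_s(y)>1$ for some $s>0$. By compactness, there are $s_0$ and a neighborhood of $\cA$ in which such an $s$ can be found in $(0,s_0]$. Take $U$ inside this neighborhood. Concatenating these time intervals gives $I_s\ge s/s_0-1-s_0\max|F_r|$ on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Since $I_{-s}(y)=-I_s(\phi^{-s}y)$, Proposition~\ref{prop:unif} shows that $\cA\subset\cD$ and that $g$ is bounded on $\cA$. The bounds on $|x^a|$ follow from \eqref{g}. Also, for large $Z$, solutions starting in the open set $O=U\times(Z,\infty)$ never meet the unit ball.

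We have $|\hat x^\nu(t)-\hat x^\nu(t')|\le C|t-t'|+2\nu^\beta$. Hence we may pass to a subsequence along which the paths converge and the entry directions tend to a point of $\Omega$. The solution $X$ from that point lies in $O$ at some time. By continuous dependence on the initial point, $x^{\nu_n}(t_n)/\nu_n$ converges to a point of $O$ for suitable $t_n\to t_b$.

Fix $t>t_b$. Write $x^{\nu_n}(t)=r_ny_n$, and let $s_n$ be the renormalized time between $t_n$ and $t$. Proposition~\ref{prop:unif} gives
\[
t-t_n=r_n^\beta\int_{-s_n}^0e^{\beta I_s(y_n)}ds\le Cr_n^\beta .
\]
So $r_n$ stays away from zero. This forces $s_n\to\infty$ and $\dist(y_n,\cA)\to0$. The limit therefore vanishes at $t_b$, and afterwards is a nonzero solution with direction in $\cA$. This proves (a).

In case (b), the incoming solution is invariant under scaling about $t_b$. Thus $x^\nu(t_b+\cdot)=S_L\tilde X$, where $\tilde X$ is a fixed time translate of $X$. The direction at time $1$ is that of $\tilde X(e^{\beta L})$, whose accumulation points form the $\omega$-limit set of $y_{esc}$. Now (b) follows from (a).
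\end{proof}

\section{Regularization by white noise}\label{sec:noise}

\subsection{The regularized problem}

From now on $-1<\alpha<1$, so that $\gamma=(1+\alpha)/2$ is positive. We consider
\begin{equation}\label{sde}
dx^\nu=f^\nu(x^\nu)\,dt+\nu^\gamma\,\Sigma\,dW .
\end{equation}
Here $W$ is a Brownian motion in $\R^d$ and $\Sigma$ is any invertible matrix. The field $G$ in \eqref{reg} is now any Borel field with $|G(x)|\le C(1+|x|^\alpha)$. The choice $G=f$ is the classical zero-noise problem, with no smoothing.

Let $X$ solve \eqref{sde} for $\nu=1$, and let $\PP_\xi$ be its law when $X(0)=\xi$. The solution with $x^\nu(0)=\nu\xi$ has the law of $S_LX$. This reduction to a long-time problem is also the starting point of \cite{PP}.

The drift $f^1$ is in $L^p_{loc}$ for some $p>d$ and grows sublinearly. Hence $X$ is a globally defined strong Markov process \cite{KR}. Up to time one and the exit from any ball, its Girsanov density with respect to $\xi+\Sigma W$ has moments of all positive and negative orders, uniformly in $\xi$, by Khasminskii's lemma. We use the following consequence.

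\begin{itemize}
\item[(G)] For each $R$, the laws of $X(1)$ with $|\xi|\le R$ are tight and have uniformly integrable densities. Moreover, $\inf_{|\xi|\le R}\PP_\xi(X(1)\in B)>0$ for every set $B$ of positive Lebesgue measure.
\end{itemize}

\subsection{Hyperbolic angular dynamics}

We assume that the chain recurrent set of $\phi$ is a finite disjoint union of hyperbolic basic sets, with fixed points allowed. Equivalently, $\phi$ is Axiom~A without cycles. From here on, an attractor means an attracting basic set.

For $a$ in a basic set $\Lambda$, let $J_n(a)$ be the Jacobian of $\phi^n$ on the unstable space $E^u(a)$, equal to one if this space is trivial. Put $J=J_1$ and
\[
B_n(a,\rho)=\{b\in\Lambda:\ |\phi^sb-\phi^sa|\le\rho\ \text{ for }0\le s\le n\}.
\]
Let $P$ denote topological pressure for $\phi^1$ on $\Lambda$. We use the following classical facts. The first three are from \cite{BR,FH}, the fourth from \cite{Hay}, and the fifth from \cite{Liv}. In (F2)--(F5), $\Lambda$ is an attractor.

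\begin{itemize}
\item[(F1)] If $\Lambda$ is not an attractor, then $P(-\ln J)<0$. If it is, then $P(-\ln J)=0$ and there is a unique flow-invariant equilibrium state $\mu$, the SRB measure. It is ergodic and has support $\Lambda$. The function $q\mapsto P(qI_1-\ln J)$ has derivative $\av:=\int F_r\,d\mu$ at $q=0$.
\item[(F2)] For small $\rho$, we have $\mu(B_n(a,\rho))\ge c_\rho/J_n(a)$, and $J_n(b)\ge cJ_n(a)$ on $B_n(a,\rho)$. If $b\in B_n(a,\rho)$ for all $n$, then $|\phi^sb-\phi^{s+\theta}a|\to0$ exponentially for some $\theta$.
\item[(F3)] Every $y$ near $\Lambda$ lies on a local strong stable manifold. If $b\in\Lambda$ is close to $y$, this manifold meets the local weak unstable manifold of $b$ at a point of $\Lambda$ within $C_0|y-b|$ of both $y$ and $b$.
\item[(F4)] Unless $\Lambda$ is a point, $\mu$ is equivalent to a product measure in local coordinates given by the unstable, stable and flow directions.
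\item[(F5)] Suppose that $\Lambda$ is not a point and that $\oint F_r\,ds\in\ell\mathbb Z$ on all its closed orbits, where $\ell\ge0$. Then there is a continuous $\vartheta:\Lambda\to\R/\ell\mathbb Z$ with $\vartheta(\phi^sy)-\vartheta(y)=I_s(y)$ modulo $\ell$.
\end{itemize}

\begin{defin}
An attractor is \emph{defocusing on average} if $\av>0$. For such an attractor, let $\Gamma$ be the closed subgroup of $\R$ generated by the integrals $\oint F_r\,ds$ over its closed orbits. For a fixed point, set $\Gamma=\R$. The attractor is \emph{arithmetic} if $\Gamma=\ell\mathbb Z$ with $\ell>0$.
\end{defin}

By (F5), $\Gamma=\{0\}$ would force $\av=0$. So a non-arithmetic attractor has $\Gamma=\R$. Note that an attractor which is defocusing on average may contain closed orbits along which solutions blow up.

\subsection{The zero-noise limit}

For families of laws on path space, $\lambda_L\sim\lambda_L'$ means that $\int H\,d(\lambda_L-\lambda_L')\to0$ as $L\to\infty$ for every bounded Lipschitz $H$.

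\begin{thm}\label{thm:noise}
Let $\phi$ be Axiom~A without cycles, with $\av\ne0$ on every attractor. Let $\cA_1,\dots,\cA_m$ be the attractors that are defocusing on average, and assume $m\ge1$. Let $Q_i$ be the law \eqref{Q} for the SRB measure of $\cA_i$. Fix any $G$ and $\Sigma$, and let $x^\nu(0)=\nu\xi$ with $\xi\in\R^d$.

(a) Almost surely $|X(t)|\to\infty$, and the direction of $X$ converges to one of the $\cA_i$. Each $\cA_i$ is chosen with probability $p_i(\xi)>0$.

(b) There are probability measures $Q^L_{i,\xi}=(S_L)_*Q^0_{i,\xi}$, carried by the solutions $x^a$ with $a\in\cA_i\cap\cD$, such that
\begin{equation}\label{main}
\operatorname{Law}(x^\nu)\ \sim\ \mathsf Q^L_\xi:=\sum_{i=1}^mp_i(\xi)\,Q^L_{i,\xi}.
\end{equation}
If $\cA_i$ is not arithmetic, then $Q^L_{i,\xi}=Q_i$. If its group is $\ell\mathbb Z$, then $Q^L_{i,\xi}$ is $\ell$-periodic in $L$ with mean $Q_i$.

(c) The law of $x^\nu$ converges as $\nu\to0$ for every $\xi$ if and only if none of the $\cA_i$ is arithmetic. The limit is then $\sum_ip_i(\xi)Q_i$.
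\end{thm}

The case $\xi=0$ is the problem started at the singularity. No assumption is made about $F_r$ on saddles and repellers. The laws $Q_i$ depend only on \eqref{ode}, and by (b) the average of $\operatorname{Law}(x^\nu)$ over $L$ always converges to $\sum_i p_i(\xi)Q_i$.

\begin{example}
For $d=2,3$, Morse--Smale flows on $S^{d-1}$ are open and dense \cite{Pei}. Theorem~\ref{thm:noise} therefore applies to an open dense set of fields, provided there is a defocusing attractor. The limit exists for all $\xi$ exactly when there is no defocusing limit cycle.
\end{example}

\begin{example}
Let $\cA_1$ be chaotic, for instance a suspended solenoid. It contains two distinct closed orbits, and the two integrals of $F_r$ are rationally independent for a residual set of functions $F_r$. If $m=1$, the limit is then the non-atomic law $Q_1$, independently of $G$, $\Sigma$ and $\xi$. The angular flow need not be mixing.
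\end{example}

\section{Escape from the singularity}\label{sec:escape}

\subsection{The noise as a sequence of random maps}

Let $\Lambda$ be a basic set. Its unstable bundle lifts to the continuous $D\Phi^s$-invariant bundle
\[
\hat E^u(a)=\Big\{\Big(v,\ \int_{-\infty}^0dF_r(D\phi^sv)\,ds\Big):\ v\in E^u(a)\Big\},
\]
on which we use the norm $|v|$. An invariant complement $\hat E^{cs}$ is spanned by the stable, flow and $z$ directions. On it $\|D\Phi^s\|\le C_1$ for all $s\ge0$.

Multiplying $F$ and $G$ by a large constant, and $\Sigma$ by its square root, only changes the unit of time. We may thus assume that $D\Phi^1$ expands $\hat E^u$ by at least $4C_1$. We may also assume that $\phi^1$ contracts local strong stable manifolds by a factor at most $1/(2C_0)$, where $C_0\ge1$. Put $M=1+\max|F_r|$.

Parametrize $X$ by $ds=\max(1,|X|)^{-\beta}dt$, write it as $w(s)$, and set $w_n=(y_n,z_n)=w(n)$. The time-changed equation has coefficients of at most linear growth at infinity, so $s$ runs over $[0,\infty)$. Outside the unit ball it reads
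\[
dX=|X|F(X/|X|)\,ds+|X|^{\beta/2}\,\Sigma\,d\tilde W
\]
for a Brownian motion $\tilde W$. Dividing $X$ by $e^z$ multiplies the noise coefficient by $\sigma=e^{-\gamma z}$.

Modify the coefficients outside the annulus $|\ln|X||\le M+1$ so that they are smooth and constant near infinity, with invertible diffusion matrix. Solve the rescaled equation on $[n,n+1]$ from $y\in S^{d-1}$. The solution is smooth in $(y,\sigma)\in S^{d-1}\times[0,1]$, and the supremum over time of its $C^2$ norm is integrable \cite[\S4.6]{Kun}. For $\sigma=0$ it is the deterministic solution.

Now apply the mean value theorem in $\sigma$ and undo the scaling. We obtain random maps $T_{n,s}$, $0\le s\le1$, and integrable variables $K_n$ such that
\begin{equation}\label{maps}
|T_{n,s}w-\Phi^sw|+\|DT_{n,s}(w)-D\Phi^s(w)\|\le K_ne^{-\gamma z}
\end{equation}
wherever the right-hand side is at most one. The pairs $(T_{n,\cdot},K_n)$ depend only on the increments of $\tilde W$ on $[n,n+1]$ and are identically distributed. Write
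\[
T_n=T_{n,1},\qquad \ve_n=K_ne^{-\gamma z_n}.
\]
After adding a constant to $K_n$, a step with $\ve_n\le1$ avoids the unit ball. For such a step, $w(n+s)=T_{n,s}w_n$ and $|z_{n+1}-z_n|\le M$.

We also need a crude density bound.

\begin{itemize}
\item[(D)] Given the past at time $n$, the law of $w_{n+1}$ restricted to $\{\ve_n\le1\}$ has density at most $Ce^{2d\gamma z_n}$ on $S^{d-1}\times\R$.
\end{itemize}

To see this, consider the last time interval of length $\sigma^2$ in the modified equation, and magnify both space and time by $\sigma^{-2}$. The result is a uniformly elliptic diffusion with uniformly smooth bounded coefficients. Its density at time one is bounded \cite[Ch.~1]{Fri}, so the original density is at most $C\sigma^{-2d}$.

\subsection{Volume estimates}

In this subsection the noise is frozen and the initial point varies. An orbit is a sequence $w_{k+1}=T_kw_k$, with errors $\ve_k=K_ke^{-\gamma z_k}$. Initial points lie in a slab $S^{d-1}\times[Z,Z+3M]$, and $|B|$ denotes the volume of a set $B$. Constants depend neither on $Z$ nor on the noise. The first estimate adapts the volume lemma of Bowen and Ruelle \cite{BR}.

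\begin{prop}\label{prop:vol}
Let $\rho$ be small and $a_0,\dots,a_n\in\Lambda$. Let $B$ be a Borel set of initial points whose orbits satisfy $|y_k-a_k|\le\rho$ for $k\le n$ and $\ve_k\le\rho$ for $k<n$.

(a) We have $|B|\le Ce^{\eta(\rho)n}\prod_{k<n}J(a_k)^{-1}$, where $\eta(\rho)\to0$ as $\rho\to0$.

(b) Suppose also that for each of these orbits there is $b\in\Lambda$ with $J_n(b)\ge J_*$ and
\[
\sum_{k\le n}|y_k-\phi^kb|+\sum_{k<n}\ve_k\le\rho .
\]
Then $|B|\le C/J_*$.
\end{prop}

\begin{proof}
Near $a_k$, use as coordinates $z$ and the orthogonal projection of $y$ onto the tangent space at $a_k$. Split vectors as $v=v^u+v^{cs}$ according to $\hat E^u(a_k)\oplus\hat E^{cs}(a_k)$.

If $B$ is nonempty, then $|\phi^1a_k-a_{k+1}|\le C\rho$. Use \eqref{maps} and the continuity of the splitting. Within distance $O(\rho)$ of $w_k$, the derivative $DT_k$ differs by $o(1)$, as $\rho\to0$, from a block diagonal map. Its unstable block expands by at least $3C_1$ and has Jacobian $J(a_k)e^{o(1)}$. Its other block has norm at most $2C_1$. Hence $DT_k$ preserves the cone $|v^{cs}|\le|v^u|$ and expands $|v^u|$ inside it.

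The same holds for differences of two orbits from $B$. Indeed, a difference in the cone has length $O(\rho)$, because its $y$ component does, and the mean value theorem applies.

Slice $B$ by planes parallel to $\hat E^u(a_0)$. On each slice the map $w_0\mapsto w_n^u$ is therefore injective, and its values lie in a bounded set. The images of the tangent plane stay in the cones, so its Jacobian is a product of factors $J(a_k)e^{o(1)}$. Change of variables and Fubini's theorem give (a).

For (b), compute the Jacobian at a given point of the slice in the coordinates centered at the points $\phi^kb$. This changes it by a bounded factor, coming from $k=0$ and $k=n$. The tangent planes now lie in the cones $|v^{cs}|\le2|v^u|$. Moreover, $DT_k(w_k)$ differs from the block diagonal map $D\Phi^1(\phi^kb)$ by $O(|y_k-\phi^kb|+\ve_k)$. These errors have bounded sum, so the Jacobian is at least $cJ_n(b)\ge cJ_*$. We conclude as before.
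\end{proof}

\begin{prop}\label{prop:ld}
For each basic set $\Lambda$ and all small $\delta>0$, the initial points with the following two properties have volume at most $Ce^{-cn}$:
\begin{itemize}
\item[(i)] $\dist(y_k,\Lambda)\le\delta$ for $k\le n$, and $\ve_k\le\delta$ for $k<n$;
\item[(ii)] if $\Lambda$ is an attractor, then $|z_n-z_0-n\av|\ge n|\av|/2$.
\end{itemize}
\end{prop}

\begin{proof}
If $\Lambda$ is not an attractor, put $\psi=0$. Otherwise consider the two functions
\[
\psi=\pm q(I_1-\av)-q|\av|/4
\]
with small $q>0$. In all cases (F1) gives $P(\psi-\ln J)\le-3c$ for some $c>0$. Each orbit in question has $\sum_{k<n}\psi(y_k)\ge0$ for one of these functions. For an attractor this follows from (ii) once $\delta\le|\av|/4$.

Fix $\rho$ so that $\eta(\rho)$ plus the oscillation of $\psi$ at distance $\rho$ is at most $c$. By the definition of pressure, there are $N$ and a finite set $E\subset\Lambda$ such that every orbit in $\Lambda$ stays, for $0\le k\le N$, within $\rho/2$ of an orbit from $E$, and
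\[
\sum_{a\in E}\exp\sum_{k<N}(\psi-\ln J)(\phi^ka)\le e^{-2cN}.
\]
For small $\delta$, each block of $N$ steps satisfying (i) is within $\rho$ of an orbit from $E$.

Let $n'=N\lfloor n/N\rfloor$. Each orbit thus follows a sequence $a_0,\dots,a_{n'}$ specified by a word in $E^{n'/N}$, and $\sum_{k<n'}\psi(y_k)\ge-C$. By Proposition~\ref{prop:vol}(a), a word contributes volume at most
\[
Ce^{cn'}\exp\sum_{k<n'}(\psi-\ln J)(a_k).
\]
The sum over all words is at most $Ce^{-cn'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noise}(a)}

Let $\cE_i$ be the event that $\dist(y(s),\cA_i)\to0$ and $\liminf z(s)/s>0$. Put $\cE=\bigcup_i\cE_i$. These events do not depend on any initial segment of the path. We show that $\PP_\xi(\cE)=1$ and $\PP_\xi(\cE_i)>0$.

Fix a small $\delta$ as in Proposition~\ref{prop:ld}. A \emph{visit} is a maximal run of indices for which $y_n$ is within $\delta$ of one basic set. There are $\delta'\le\delta$ and $N$ such that every sequence with $|y_{n+1}-\phi^1y_n|\le\delta'$ has the following properties.
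\begin{itemize}
\item At most $N$ indices lie outside visits, and there are at most $N+1$ visits.
\item A visit to an attractor never ends if it has lasted $N$ steps, or if it begins close enough to the attractor.
\end{itemize}
For the first, recall that $\phi^1$ has the same chain recurrent set as the flow \cite{Hur}. Any other point has a neighborhood that such sequences cannot meet twice when $\delta'$ is small, and compactness applies. The second follows from asymptotic stability.

\emph{Step 1.} Start at a large level $z_0=Z$. Let $\tau$ be the first $n$ with $z_n\le Z/2$ or $\ve_n>\delta'$. Let $n_j$ be the starting time of the $j$th visit before $\tau$.

Condition on the past at $n_j$. The point $w_{n_j+1}$ is independent of the later maps, so we can combine (D) with Proposition~\ref{prop:ld}. The event described there, for the $k$ steps after $n_j+1$, has probability at most $Ce^{2d\gamma z_{n_j}-ck}$ on $\{\ve_{n_j}\le1\}$. Sum over $k\ge Az_{n_j}$, with $A$ a large constant, and over $j$. Outside an event of probability $Ce^{-cZ}$, we obtain the following. If the $j$th visit continues to a time $n=n_j+1+k\le\tau$ with $k\ge Az_{n_j}$, then it is a visit to an attractor and
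\[
|z_n-z_{n_j+1}-k\av|<k|\av|/2 .
\]

Since $z_n>0$ up to time $\tau$, any visit longer than a fixed multiple of $z_{n_j}$ must be to one of the $\cA_i$. Such a visit lasts until $\tau$. As $z$ changes by at most $M$ per step, induction on $j\le N+1$ gives $n_j,z_{n_j}\le CZ$. Hence, for $C'Z\le n\le\tau$, the orbit is in this final visit and $z_n\ge cn$. After decreasing $c$, the last inequality holds for all $n\le\tau$.

By Markov's inequality, $K_n\le e^{\gamma Z/4}(1+n)^2$ for all $n$, outside an event of probability $Ce^{-\gamma Z/4}$. For $n\le\tau$ with $z_n>Z/2$ we then have
\begin{equation}\label{small}
\ve_n\le(1+z_n/c)^2e^{-\gamma z_n/2}<\delta'.
\end{equation}
So either $z_\tau\le Z/2$, or $\tau=\infty$, $\ve_n\to0$ and $\cE$ occurs.

Thus, with probability at least $1-Ce^{-cZ}$, either $\cE$ occurs or $X$ hits level $Z/2$. Iterate this using the strong Markov property. The failure probabilities are summable, so there is $R$ such that
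\begin{equation}\label{return}
\PP_\xi(\cE\text{ occurs, or $X$ hits the ball of radius }R)\ge\tfrac12\qquad\text{for all }\xi.
\end{equation}

\emph{Step 2.} Let $w_0$ be uniform in $V\times[Z,Z+1]$, where $V$ is an arbitrarily small fixed neighborhood of $\cA_i$. Now Proposition~\ref{prop:ld} applies directly, without (D). Outside an event of probability $Ce^{-cZ}$, it gives $z_n\ge Z+n\av/2$ for $Z/(4M)\le n\le\tau$. For smaller $n\le\tau$ we have $z_n\ge3Z/4$. By \eqref{small}, $\tau=\infty$, and so
\begin{equation}\label{good}
\PP\Big(\cE_i\text{ occurs and }\sum_n(n+1)\ve_n\le Ce^{-cZ}\Big)\ge1-Ce^{-cZ}.
\end{equation}

In particular, $\PP_\xi(\cE_i)\ge1/2$ on a set of positive measure. By (G), $\PP_\xi(\cE_i)$ is bounded below on every ball. Together with \eqref{return}, this gives $\inf_\xi\PP_\xi(\cE)>0$. Finally, $\PP_{X(t)}(\cE)\to\mathbf 1_\cE$ almost surely by L\'evy's zero--one law. Hence $\PP_\xi(\cE)=1$. \qed

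\section{Statistics on the attractor}\label{sec:stat}

Fix $\cA=\cA_i$, with its measures $\mu$ and $Q=Q_i$ and its group $\Gamma$.

\subsection{The asymptotic deterministic orbit}

We first replace the noisy trajectory by a true orbit, using Bowen's shadowing construction \cite{Bow}.

\begin{prop}\label{prop:shadow}
If $\Delta=\dist(y_0,\cA)+\sum_n(n+1)\ve_n$ is small enough, there is $\bar w=(b,\zeta)\in\cA\times\R$ such that
\[
\sum_n|y_n-\phi^nb|+|\zeta-z_0|\le C\Delta,\qquad \lim_{s\to\infty}|w(s)-\Phi^s\bar w|=0.
\]
\end{prop}

\begin{proof}
Let $b_0$ be the point given by (F3) for $y_0$ and a nearest point of $\cA$. Inductively, let $b_{n+1}$ be the point given by (F3) for $y_{n+1}$ and $\phi^1b_n$. Put $d_n=|b_n-y_n|$ and $e_n=|b_{n+1}-\phi^1b_n|$. Since $b_n$ and $y_n$ lie on one stable manifold,
\[
\max(d_{n+1},e_n)\le C_0|\phi^1b_n-y_{n+1}|\le d_n/2+C_0\ve_n.
\]
So the construction continues indefinitely, and $\sum(n+1)(d_n+e_n)\le C\Delta$.

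The backward flow is uniformly Lipschitz along local weak unstable manifolds. Hence $\phi^{-n}b_n$ converges to some $b\in\cA$, and $|\phi^nb-b_n|\le C\sum_{k\ge n}e_k$. This bounds $\sum|y_n-\phi^nb|$. It follows that $\sum|z_{n+1}-z_n-I_1(\phi^nb)|\le C\Delta$, and we take $\zeta=\lim(z_n-I_n(b))$.
\end{proof}

The shadowing orbit depends on the whole future of the noise, so it could in principle be atypical for $\mu$. The next proposition excludes this. The comparison of noisy orbits with the sets $B_n(a,\rho)$ goes back to Kifer's work on stationary noise \cite{Kif}.

\begin{prop}\label{prop:ac}
On an extension of the probability space there is a random point $w^*=(b^*,\zeta^*)\in\cA\times\R$, defined on $\cE_i$, such that the law of $b^*$ is absolutely continuous with respect to $\mu$, and $|w(s)-\Phi^{s+\theta}w^*|\to0$ for a random $\theta$.
\end{prop}

\begin{proof}
Fix a small $\rho$. By the Borel--Cantelli lemma, $K_n\le n^2$ eventually. Thus $\ve_n$ decays exponentially on $\cE_i$, and Proposition~\ref{prop:shadow} applies from some time $n_0$ on. We may require $\ve_{n_0-1}\le1$ and
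\[
\sum_{n\ge n_0}\big(|y_n-\phi^{n-n_0}b|+\ve_n\big)\le\rho .
\]
Partition $\cE_i$ into countably many events $\mathcal G$ on which $n_0$ and $\lfloor z_{n_0-1}\rfloor$ are constant. It suffices to construct $w^*$ on one of them.

Restrict first only to the prescribed value of $\lfloor z_{n_0-1}\rfloor$ and to $\ve_{n_0-1}\le1$. By (D), $w_{n_0}$ then has a bounded density in a slab, and it is independent of the later maps. Freeze these maps and apply Proposition~\ref{prop:vol}(b) with $a_k=\phi^ka$, radius $2\rho$ and $J_*=cJ_n(a)$. With (F2), this gives
\begin{equation}\label{dom}
\PP_\xi\big(\mathcal G,\ b\in B_n(a,\rho)\big)\le C/J_n(a)\le C'\mu(B_n(a,\rho/3))
\end{equation}
for all $n$ and $a\in\cA$. The constants depend on $\mathcal G$ but not on $n$ or $a$.

Choose a maximal set of points $a$ that are more than $\rho$ apart in the metric $\max_{0\le s\le n}|\phi^sa-\phi^sa'|$. The sets $B_n(a,\rho)$ cover $\cA$, while the sets $B_n(a,\rho/3)$ are disjoint. Given $b$, take the first $a$ with $b\in B_n(a,\rho)$, and sample $b_n^*$ from $\mu$ conditioned on $B_n(a,\rho/3)$. By \eqref{dom}, the law of $b_n^*$ on $\mathcal G$ is at most $C'\mu$.

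Take a weak limit point of the joint laws of $(b,b_n^*)$, and sample $b^*$ from its conditional law given $b$. Then the law of $b^*$ on $\mathcal G$ is at most $C'\mu$, and $|\phi^sb-\phi^sb^*|\le2\rho$ for all $s\ge0$. By (F2), the two orbits approach each other exponentially after a time shift. The difference of the integrals of $F_r$ along them therefore converges, and this determines $\zeta^*$.
\end{proof}

\subsection{Mixing of the scaling flow}

Let $U_LH=H\circ S_L$, a unitary group on $L^2(Q)$. Let $\Pi$ be the conditional expectation onto the functions fixed by all $U_L$ with $L\in\Gamma$. If $\Gamma=\R$, ergodicity gives $\Pi H=\int H\,dQ$.

The next statement is a renewal theorem, close to those of \cite{GH,Lal}. We prove the form we need by the Hopf argument of Babillot and Coud\`ene \cite{Bab,Cou}.

\begin{prop}\label{prop:mix}
For every $H\in L^2(Q)$, we have $U_L(H-\Pi H)\to0$ weakly as $L\to+\infty$.
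\end{prop}

\begin{proof}
If $\cA$ is a point, $Q$ is a Dirac mass and there is nothing to prove. Otherwise, view functions $h\in L^2(Q)$ as $\Phi$-invariant functions on $\cA\times\R$, through $w\mapsto x_w$. Let $\cH^+$ consist of those $h$ which, on a set of full $\mu\times dz$ measure, take equal values at points whose orbits are forward asymptotic up to a time shift. Define $\cH^-$ in the same way using backward orbits. Both subspaces are closed and invariant under $U_L$.

Let $H$ be continuous on $\cK$, and let $h$ be a weak limit of $U_{L_n}H$ with $L_n\to+\infty$. Suitable convex combinations of the tails of this sequence converge almost everywhere. By Proposition~\ref{prop:comp}(a), $h\in\cH^+$. By density, this holds for every $H\in L^2(Q)$. Consequently $U_LH\to0$ weakly as $L\to+\infty$ when $H\perp\cH^+$.

Likewise, Proposition~\ref{prop:comp}(b) gives $U_{-L}H\to0$ weakly when $H\perp\cH^-$. Taking adjoints on this invariant subspace, the same holds for $U_LH$. Hence $U_L\to0$ weakly on $(\cH^+\cap\cH^-)^\perp$. It remains to show that every $h\in\cH^+\cap\cH^-$ is $\Gamma$-periodic in $z$.

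By truncation, assume that $h$ is bounded, and put $h_y=h(y,\cdot)\in L^1_{loc}(\R)$. If $y'$ lies on the strong stable manifold of $\phi^\theta y$, then the orbits of $(y,z)$ and $(y',z+D)$ are forward asymptotic, where
\[
D=I_\theta(y)+\int_0^\infty\big[F_r(\phi^{s+\theta}y)-F_r(\phi^sy')\big]ds .
\]
So $h_y=h_{y'}(\cdot+D)$ for all such pairs in a set of full $\mu$-measure. A similar formula holds along weak unstable manifolds. The shifts are continuous in local product coordinates, because the integrals converge uniformly.

Fix a typical point $y_\circ$ in a product neighborhood. By (F4) and Fubini's theorem, almost every $y$ there is joined to $y_\circ$ by one weak stable step and one weak unstable step, with all three points in the full-measure set. Hence $h_y=h_{y_\circ}(\cdot+D(y))$ almost everywhere, with $D(y)$ continuous.

Since $\mu$ has full support, these local formulas define a continuous version of $y\mapsto h_y$ on $\cA$. Since $\cA$ is connected, all its values are translates of one function. By continuity, the identity $h_{\phi^sy}(\cdot+I_s(y))=h_y$ now holds at every $y$. On a closed orbit it says that $\oint F_r\,ds$ is a period of that function. The periods form a closed group, which therefore contains $\Gamma$.
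\end{proof}

\subsection{Proof of Theorem~\ref{thm:noise}(b) and (c)}

Let $\lambda$ be the law of $x_{w^*}$ conditioned on $\cE_i$. It is well defined because $\mu(\cD)=1$. By Propositions~\ref{prop:comp} and~\ref{prop:ac},
\[
\operatorname{Law}(S_LX\mid\cE_i)\sim(S_L)_*\lambda .
\]
Put $\lambda_\delta=\delta^{-1}\int_0^\delta(S_u)_*\lambda\,du$. This amounts to shifting $\zeta^*$ by an independent uniform variable, so $\lambda_\delta\ll Q$. For $H$ continuous on $\cK$, Proposition~\ref{prop:mix} gives
\[
\int U_LH\,d\lambda_\delta\to\int\Pi H\,d\lambda_\delta\qquad\text{as }L\to\infty\text{ in }\Gamma .
\]
Here the density of $\lambda_\delta$ is approximated in $L^1$ by bounded functions. By compactness of $\cK$, we also have $\int U_LH\,d(\lambda-\lambda_\delta)\to0$ as $\delta\to0$, uniformly in $L$. Therefore $(S_L)_*\lambda$ converges along $\Gamma$ to a $\Gamma$-invariant probability measure $Q^0$, with
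\[
\int H\,dQ^0=\lim_{\delta\to0}\int\Pi H\,d\lambda_\delta .
\]

If $\Gamma=\R$, this says that $Q^0=Q$. If $\Gamma=\ell\mathbb Z$, put $Q^L=(S_L)_*Q^0$. Uniform continuity of the action on $[0,\ell]\times\cK$ gives $(S_L)_*\lambda\sim Q^L$. For $\bar H=\ell^{-1}\int_0^\ell U_LH\,dL$, the function $\Pi\bar H$ is invariant under all scalings and so equals $\int H\,dQ$. Hence the mean of $Q^L$ is $Q$. In particular, every $Q^L$ gives full measure to the scale-invariant set $\{x^a:a\in\cA\cap\cD\}$. Summing over $i$ proves (b), and also the sufficiency in (c).

Now let $\cA$ be arithmetic, and take $\vartheta$ from (F5). The function
\[
\chi(y,z)=\exp\big(2\pi\mathrm i\,(z-\vartheta(y))/\ell\big)
\]
is uniformly continuous on $\cA\times\R$ and constant on orbits. It therefore agrees on asymptotic orbits. As a function of $x_w$, it satisfies $U_L\chi=e^{-2\pi\mathrm iL/\ell}\chi$. So $\Pi\chi=\chi$ and $\int\chi\,dQ=0$.

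By \eqref{good} and Proposition~\ref{prop:shadow}, we can choose $\xi$ so that, with probability close to one, $\cE_i$ occurs and $\bar w$ is close to the initial point. Then $\chi(w^*)=\chi(\bar w)$ is concentrated near one point of the unit circle. Thus $\int\chi\,d\lambda_\delta\ne0$ for small $\delta$.

If $Q^0$ were equal to $Q$, we would have $\int\Pi H\,d\lambda_\delta=\int H\,dQ$ for continuous $H$, and hence for bounded measurable $H$. This fails for $H=\chi$. So $Q^L$ is not constant in $L$. The terms in \eqref{main} are carried by disjoint sets, so $\mathsf Q^L_\xi$ is not constant either. Being a finite sum of continuous periodic functions, it has no limit. \qed

\medskip
The same argument applies with $K_n=0$ when the initial point has a density in the cone over $\cB(\cA)$. It shows that the convergence to equilibrium assumed in \cite{DMR} holds for every non-arithmetic hyperbolic attractor on which $F_r>0$.

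\section{Extension to initial conditions that blow up}\label{sec:blowup}

We return to a fixed initial condition $x^\nu(0)=x_0\ne0$. Suppose that its direction lies in the basin of a focusing attractor $\cA_-$. Then the solution $x(t)$ of \eqref{ode} reaches the origin at a finite time $t_b$.

\begin{thm}\label{thm:blowup}
Assume the hypotheses of Theorem~\ref{thm:noise}.

(a) The solution $x^\nu$ of \eqref{sde} converges to $x$ in probability, uniformly on $[0,t_b]$, and
\[
\operatorname{Law}\big(x^\nu(t_b+\cdot)\big)\sim\mathsf Q^L_{x_0/\nu}.
\]

(b) If $\cA_-$ is a fixed point, then $p_i(x_0/\nu)$ and $Q^0_{i,x_0/\nu}$ converge as $\nu\to0$. Their limits are the same for all such $x_0$, and the limiting weights $p_i^*$ are positive.
\end{thm}

Suppose that no $\cA_i$ is arithmetic. After a fixed-point blowup, the continuation then has the law $\sum_ip_i^*Q_i$. If $m=1$, it has the law $Q_1$ after periodic and chaotic blowup as well.

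\begin{proof}
Fix a bounded Lipschitz $H$, and let
\[
u(\xi)=p_i(\xi)\int H\,dQ^0_{i,\xi}=\lim_{L\to\infty,\ L\in\Gamma}\EE_\xi[H(S_LX);\cE_i].
\]
By Proposition~\ref{prop:comp}(a), deleting an initial segment of $X$ does not change the limit. For any stopping time $\theta$, the strong Markov property therefore gives
\begin{equation}\label{harm}
\big|u(\xi)-\EE_\xi[u(X(\theta));\theta<\infty]\big|\le\|H\|_\infty\,\PP_\xi(\theta=\infty).
\end{equation}

Let $U$ be a compact neighborhood of $\cA_-$ in its basin. Apply Proposition~\ref{prop:unif} to $-F_r$. Near $\cA_-$ we have $I_N\le-2$ for some fixed $N$. Hence, for small $\delta$, orbits that start with direction in $U$ and have errors at most $\delta$ satisfy
\begin{equation}\label{down}
z_{n+k}\le z_n+C-ck .
\end{equation}
Fix a large level $Z<z_0$. Let $\tau$ be the first $n$ with $z_n\le Z$ or $\ve_{n-1}>\delta$. By \eqref{down}, $\sum_{n<\tau}e^{-\gamma z_n}\le Ce^{-\gamma Z}$. Since $K_n$ is independent of the past,
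\begin{equation}\label{sum}
\EE\sum_{n<\tau}\ve_n\le Ce^{-\gamma Z},
\end{equation}
uniformly in $z_0$. Thus, with probability at least $1-Ce^{-\gamma Z}$, the process reaches level $Z$ within physical time $Ce^{\beta z_0}$, and $|X|\le Ce^{z_0}$ until then.

(a) On $[0,t_b-\eta]$ the solution $x$ avoids the singularity, so $x^\nu\to x$ there in probability. Apply the preceding estimate from time $t_b-\eta$, and let $\eta\to0$. Outside an event of probability $Ce^{-\gamma Z}+o(1)$, the solution $x^\nu$ reaches radius $\nu e^Z$ at time $t_b+o(1)$. Until then it stays within $o(1)$ of $x$, extended by zero.

Let $\theta$ be the corresponding hitting time for $X$, and put $X'=X(\theta+1+\cdot)$ on $\{\theta<\infty\}$. By (G), the laws of $X'(0)$ are tight and have uniformly integrable densities. We may therefore integrate \eqref{main} and obtain $\operatorname{Law}(S_LX')\sim\EE\,\mathsf Q^L_{X'(0)}$. By \eqref{harm}, applied to $H\circ S_L$, the last measure differs from $\mathsf Q^L_{x_0/\nu}$ by $O(e^{-\gamma Z})$. These measures are carried by the compact set $\cK$, so a time shift of size $o(1)$ has no effect in the limit. Letting $Z\to\infty$ proves (a).

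(b) Let $\cA_-=\{y_*\}$. Let $u_+$ and $u_-$ be the upper and lower limits of $u(\xi)$ as $|\xi|\to\infty$ with direction in $U$. It suffices to prove that $u_+=u_-$.

Near $y_*$ we have $|y_{n+1}-y_*|\le\frac12|y_n-y_*|+\ve_n$. Start sufficiently far above level $Z$, at a point where $u$ is close to $u_+$. By \eqref{sum}, the direction at the hitting time of level $Z$ lies in $U$ with probability $1-O(e^{-\gamma Z})$. With probability at least $1/2$, it lies within $Ce^{-\gamma Z}$ of $y_*$. At that time $u\le u_++o(1)$ with high probability, while its mean is $u_++o(1)$ by \eqref{harm}. The same reasoning applies to $u_-$. Since $1-\gamma=\beta/2$, we obtain points $\xi_\pm$ with
\[
|\xi_\pm-e^Zy_*|\le Ce^{\beta Z/2},\qquad u(\xi_\pm)\to u_\pm\quad\text{as }Z\to\infty .
\]

Let $X$ start at $\xi_+$, and put $T=ce^{\beta Z}$ with $c$ small. With probability tending to one, $X$ stays within $o(e^Z)$ of the segment $[e^Z/2,e^Z]\,y_*$ up to time $T$. Comparing the mean with the upper bound again, we find that $u(X(T))\to u_+$ in probability.

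The path $X(t)+(1-t/T)(\xi_--\xi_+)$ starts at $\xi_-$ and ends at $X(T)$. It solves the same equation with an additional drift. Near the segment $f$ has Lipschitz constant $O(1/T)$, so this drift is $O(T^{-1/2})$. Stop when $X$ is at distance $e^Z/4$ from the segment, and remove the additional drift by Girsanov's theorem. The density has bounded second moment, so events of probability $1-o(1)$ keep this property. By \eqref{harm}, $u(\xi_-)\to u_+$. Hence $u_-=u_+$.

Finally, a fixed large level is reached with probability at least $1/2$, and $p_i$ is bounded below there. So $p_i^*>0$.
\end{proof}

\section{Systems without a defocusing attractor}\label{sec:rec}

Suppose that $\av<0$ on every attractor. Then $\cE$ is empty, and \eqref{return} shows that $X$ returns to a fixed ball at arbitrarily large times. By analogy with the trapping regularizations of \cite{DM}, one might expect $x^\nu\to0$. This is false. Consider the planar system
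\begin{equation}\label{petal}
\dot r=\kappa r^\alpha\cos\varphi,\qquad \dot\varphi=r^{\alpha-1}\sin\varphi,\qquad \kappa>0,\quad 0<\alpha<1 .
\end{equation}
Its only attractor, $\varphi=\pi$, is focusing for every $\kappa$.

\begin{prop}\label{prop:petal}
Let $x^\nu$ solve \eqref{sde} for the field \eqref{petal}, with $G=f$, $\Sigma=\mathrm{Id}$ and $x^\nu(0)=0$.

(a) If $\kappa\beta<1$, then $x^\nu\to0$ in probability.

(b) If $\kappa\beta>1$, then for every $\delta>0$ and all small $\nu$, the mean time to reach radius $\delta$ is at most $C\delta^\beta$. Thus, under every limit law, the solution leaves the origin immediately.
\end{prop}

\begin{proof}
Let $\cL=\frac12\Delta+f\cdot\nabla$ and $q=1/\kappa$. Put
\[
m_0=r^{-q-1-\alpha},\qquad v=(1+r^{-\gamma})\cos\varphi,\qquad m_\pm=(3\pm v)\,m_0.
\]
Direct computation gives $\operatorname{div}(m_0f)=0$ and, for $r\ge1$,
\[
f\cdot\nabla v=-r^{-\beta}\big[\gamma\kappa r^{-\gamma}\cos^2\varphi+(1+r^{-\gamma})\sin^2\varphi\big]\le-cr^{-\beta-\gamma}.
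\]
We have $\cL^*m_\pm=m_0[\mp f\cdot\nabla v+O(r^{-2})]$ and $\beta+\gamma<2$. So $\cL^*m_+\ge0\ge\cL^*m_-$ outside a ball of some radius $R_0>1$.

Consider $X$ in the annulus $R_0<r<R$, with $R$ large. Let $h$ be the probability of exit through the outer circle, and $u$ the mean exit time. Then $\cL h=0$ and $\cL u=-1$. For functions $k$ and $m$, define
\[
N_r(k,m)=\int_{|x|=r}\Big(\tfrac12m\,\partial_rk-\tfrac12k\,\partial_rm+km\,f\cdot y\Big).
\]
Green's identity reads $N_R-N_{R_0}=\int(m\cL k-k\cL^*m)\,dx$.

On the outer circle we have $h=1$, $u=0$, $\partial_ru\le0$ and $0\le\partial_rh\le CR^\alpha$. The last bound is the boundary gradient estimate at length scale $R^{-\alpha}$. Therefore
\[
N_{R_0}(h,m_+)\ge N_R(h,m_+)\ge\pi\kappa R^{-q}-CR^{-q-1-\alpha},\qquad
N_{R_0}(h,m_-)\le N_R(h,m_-)\le CR^{-q}.
\]
If $q<\beta$, we also get $N_{R_0}(u,m_-)\le\int m_-\,dx\le CR^{\beta-q}$.

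Both $h$ and $u$ vanish on the inner circle. The maximum principle, Harnack's inequality and Hopf's lemma, applied in $R_0\le r\le3R_0$, now give on the circle $r=2R_0$
\[
cR^{-q}\le h\le CR^{-q},\qquad\text{and}\qquad u\le CR^{\beta-q}\ \text{ if }q<\beta .
\]

Take $R=\delta/\nu$. The expected number of passages from radius $R_0$ to radius $2R_0$ before time $t\nu^{-\beta}$ is $O(\nu^{-\beta})$. Each is followed by an exit at radius $R$ with probability $O(\nu^q)$. If $q>\beta$, this proves (a).

If $q<\beta$, let $T<\infty$ be the supremum, over starting points with $r\le2R_0$, of the mean time to reach radius $R$. The strong Markov property gives $T\le C+CR^{\beta-q}+(1-cR^{-q})T$. Hence $T\le CR^\beta$, and scaling proves (b).
\end{proof}

\section{Discussion}

A deterministic regularization decides whether the solution is trapped and, if it is not, which basin it enters. Once noise is added, a single attractor that is defocusing on average rules out trapping. The regularization then affects only the weights of the attractors and the phases on the arithmetic ones. The log-periodic dependence on $\nu$ found in \cite{DM} for limit cycles thus survives white noise. For solutions started in the noise-dominated region, under the hypotheses of Theorem~\ref{thm:noise}, it is the only obstruction to convergence.

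Several cases are not covered here. The proofs use uniform hyperbolicity, so they do not apply to the Lorenz attractor studied numerically in \cite{DMR}. We have excluded attractors with $\av=0$. Convergence of the weights after blowup is proved only for fixed-point blowup or $m=1$. Finally, Proposition~\ref{prop:petal} shows that when all attractors are focusing, the outcome also depends on the rates near unstable invariant sets. Identifying the limit in that regime remains open.

\end{document}
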